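\documentclass[12pt]{amsart}
\usepackage{amssymb}
\title[stable rank and crossed products]{On the stable rank of crossed products by virtually polycyclic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\T}{\mathbb T}
\newcommand{\C}{\mathbb C}
\newcommand{\M}{\mathbb M}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sr}{\operatorname{sr}}
\newcommand{\Lg}{\operatorname{Lg}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Prim}{\operatorname{Prim}}
\newcommand{\Ad}{\operatorname{Ad}}

\begin{document}

\begin{abstract}
Let a virtually polycyclic group $G$ of Hirsch length $d$ act on a $C^*$-algebra $A$. We prove that the stable rank of $A\rtimes G$ exceeds that of $A$ by at most $\lfloor d/2\rfloor+2$, and by at most $\lfloor d/2\rfloor+1$ when $G$ is finite or nilpotent. If $A$ is unital and has no finite dimensional representations, the excess is at most one. The action is arbitrary throughout. As an application, we show that the largest stable rank of a crossed product of an AF algebra by a finite group is exactly two.
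\end{abstract}

\maketitle

\section{Introduction}

The \emph{stable rank} $\sr(A)$ of a $C^*$-algebra, defined by Rieffel in [\textbf{15}], is a noncommutative substitute for complex dimension, and it agrees with the Bass stable rank [\textbf{8}]. Rieffel proved that $\sr(A\rtimes\Z)\le\sr(A)+1$, so an action of $\Z^d$ raises the stable rank by at most $d$. Commutative examples suggest that the true cost is about $d/2$, and that the cost of a finite group does not depend on its order. This paper proves both statements.

\begin{thm}
Let $G$ be a virtually polycyclic group of Hirsch length $d$, acting on a $C^*$-algebra $A$.
\begin{enumerate}
\item We have $\sr(A\rtimes G)\le\sr(A)+\lfloor d/2\rfloor+2$.
\item If $G$ has a finite series of normal subgroups whose factors are finite or cyclic (for instance, if $G$ is finite or nilpotent), then
\[
\sr(A\rtimes G)\le\sr(A)+\lfloor d/2\rfloor+1.
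\]
\item If $A$ is unital and has no nonzero finite dimensional representation, then $\sr(A\rtimes G)\le\sr(A)+1$.
\end{enumerate}
\end{thm}

\noindent One step of the proof is related to the idea used by Ng and Sudo [\textbf{12}] for operator fields over a cube: local approximations by unimodular tuples can be joined once the relevant sets of unimodular tuples are connected. This is why their estimate involves Nistor's \emph{absolute connected stable rank} $\sr(C[0,1]\otimes A)$ (see [\textbf{13}]). A crossed product need not have a base space. We join an approximation in a quotient to an approximation over an ideal, carrying connectedness along with density (Lemma 2.3). The ideals are generated by what we call \emph{small} elements. The main new observation is that $h$ is small in $D\rtimes_\alpha\Z$ as soon as $h\oplus\alpha(h)$ is small in $D$ (Lemma 2.4). Thus each copy of $\Z$ doubles a small piece of the unit, instead of using up a whole entry of the tuple.

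We apply the theorem to finite groups acting on AF algebras. Blackadar gave an action of $\Z/2\Z$ on an algebra of stable rank one whose crossed product has stable rank two, and asked whether this can happen for an AF algebra (see [\textbf{1}] Section 8.2, and [\textbf{14}]). We show that it can, with a nonsimple algebra, and that two is the largest possible value.

As far as we know, the best previous bounds for arbitrary actions are those obtained by iterating [\textbf{15}] Theorem 7.1 and the estimate
\[
\sr(A\rtimes G)\le\sr(A)+|G|-1
\]
of Jeong, Osaka, Phillips and Teruya [\textbf{10}] for finite $G$. Osaka and Teruya [\textbf{14}] obtained the bound two for finite groups under a divisibility hypothesis on $A$. More is known for special actions. For example, free minimal actions of $\Z^d$ on compact metric spaces give stable rank one [\textbf{11}]; see [\textbf{7}] for a recent survey.

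Rieffel also asked whether $\sr(A\otimes B)\le\sr(A)+\sr(B)$ ([\textbf{15}] Section 7). The number $\lfloor d/2\rfloor+1$ is the stable rank of $C^*(G)$ when $G=\Z^d$ and, by [\textbf{12}], when $G$ is the discrete Heisenberg group of Hirsch length $d=2n+1$. For these groups, part (2) is therefore the dynamical form $\sr(A\rtimes G)\le\sr(A)+\sr(C^*(G))$ of his inequality.

Several of our arguments have earlier models. Lemma 2.4 adapts the degree reduction of [\textbf{15}] Theorem 7.1 and the coefficient argument of [\textbf{10}]. Lemmas 2.2 and 2.3 are related to the estimates for matrix algebras and extensions in [\textbf{15}], and for full corners in [\textbf{2}]. We take from [\textbf{15}] the facts that stable rank does not increase on passing to quotients, ideals or inductive limits. For dimension theory we refer to [\textbf{9}], and for polycyclic groups to [\textbf{17}].

Let $D$ be a unital $C^*$-algebra. We regard $D^n$ as a space of columns, with the maximum norm, and put $e_1=(1,0,\dots,0)^T$. The set of left invertible columns is $\Lg_n(D)$, and $\sr(D)$ is the least $n$ for which it is dense. For a nonunital algebra one uses the unitization. The path component of $e_1$ in $\Lg_n(D)$ is the orbit $\GL_n^0(D)e_1$ of the identity component of $\GL_n(D)$ ([\textbf{15}] Section 8). We denote the closure of this orbit by $\Omega_n(D)$. Cuntz subequivalence is written $\precsim$. For positive $h$ and $\epsilon>0$ we put $h_\epsilon=f_\epsilon(h)$, where $f_\epsilon$ is $0$ on $[0,\epsilon]$, is $1$ on $[2\epsilon,\infty)$, and is linear in between. Note that $h_{\epsilon/2}h_\epsilon=h_\epsilon$. An algebra is \emph{subhomogeneous} if its irreducible representations have bounded finite dimension.

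\section{Main results}

Let $D$ be unital and $w\in\M_k(D)$. We say that $y\in\M_{m,k}(D)$ is \emph{left invertible on $w$} if $lyw=w$ for some $l\in\M_{k,m}(D)$. A positive element $h\in\M_k(D)$ is \emph{$m$-small in $D$} if, for every $\epsilon>0$, the matrices that are left invertible on $h_\epsilon$ are dense in $\M_{m,k}(D)$.

Clearly an $m$-small element is $(m+1)$-small, and surjective homomorphisms preserve smallness. If $\sr(D)\le m$, then $1$ is $m$-small.

\begin{lem}
If $g\precsim h$ and $h$ is $m$-small in $D$, then $g$ is $m$-small in $D$.
\end{lem}
\begin{proof}
Fix $\epsilon>0$ and put $w=g_\epsilon$. By [\textbf{16}] Proposition 2.4, there are $\delta>0$ and a matrix $r$ with $(g-\epsilon/2)_+=r^*(h-\delta)_+r$. Choose a continuous function $\varphi$ with $\varphi(t)(t-\epsilon/2)=1$ for $t\ge\epsilon$. Put $a=(h-\delta)_+r$ and $a'=\varphi(g)r^*$. Then $a'aw=w$ and $h_{\delta/2}a=a$.

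Given $y$, there are $c$ of arbitrarily small norm and $l$ such that $l(ya'+c)h_{\delta/2}=h_{\delta/2}$. Since $(y+ca)w=(ya'+c)aw$, we obtain $a'l(y+ca)w=a'aw=w$.
\end{proof}

\begin{lem}
Let $h\in D_+$ be $m$-small, and let $I$ be the closed ideal that it generates. Then $e_1+I^{m+1}\subseteq\Omega_{m+1}(D)$.
\end{lem}
\begin{proof}
The set $\Omega=\Omega_{m+1}(D)$ is closed and invariant under $\GL_{m+1}^0(D)$. It suffices to show that it contains each column
\[
z=e_1+\sum_{j=1}^k c_jwb_j,\qquad w=h_\epsilon,\quad c_j\in D^{m+1},\quad b_j\in D.
\]
We use induction on $k$, the case $k=0$ being trivial. Write $c_1=\binom{c}{y}$ with $c\in D$ and $y\in D^m$. As $\Omega$ is closed, we may assume that $lyw=w$ for some row $l$. The matrix
\[
g=\begin{pmatrix}1&0\\-ywb_1&1_m\end{pmatrix}
\begin{pmatrix}1&-cl\\0&1_m\end{pmatrix}\in\GL_{m+1}^0(D)
\]
sends $e_1+c_1wb_1$ to $e_1$. Hence $gz=e_1+\sum_{j\ge2}(gc_j)wb_j$, which is in $\Omega$ by the induction hypothesis. So $z\in\Omega$.
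\end{proof}

\begin{lem}
Let $B$ be unital and $m\ge1$. Suppose that every nonzero quotient $D$ of $B$ either contains a nonzero $m$-small element or satisfies $\sr(C[0,1]\otimes D)\le m+1$. Then $\Omega_{m+1}(B)=B^{m+1}$. In particular, $\sr(B)\le m+1$.
\end{lem}
\begin{proof}
Put $n=m+1$, and suppose that some $x\in B^n$ has distance $\epsilon>0$ from $\Omega_n(B)$. Consider the closed ideals $J$ such that $x-ge_1$ has norm at least $\epsilon$ modulo $J$ for all $g\in\GL_n^0(B)$. The norm modulo the closed union of a chain of ideals is the infimum of the norms modulo its members. So Zorn's lemma gives a maximal such $J$, and $J\ne B$. Put $D=B/J$, and write $x$ also for its image in $D^n$. Elements of $\GL_n^0(D)$ lift to $\GL_n^0(B)$, so $x$ has distance at least $\epsilon$ from $\Omega_n(D)$.

Suppose that $\sr(C[0,1]\otimes D)\le n$. Then the segment from $e_1$ to $x$ can be uniformly approximated by paths in $\Lg_n(D)$. These paths start near $e_1$, so they stay in its path component. Thus $x\in\Omega_n(D)$, a contradiction.

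Otherwise, let $I$ be the ideal generated by a nonzero $m$-small element of $D$. By maximality of $J$, there are $g\in\GL_n^0(D)$ and $v\in I^n$ with $\|x-ge_1-v\|<\epsilon$. But $ge_1+v=g(e_1+g^{-1}v)$ lies in $\Omega_n(D)$ by Lemma 2.2. This is again a contradiction.
\end{proof}

To produce small elements, we build a crossed product in stages. Let $D\subseteq E$ be a unital inclusion such that $E$ is generated by $D$ and a group $\Gamma$ of unitaries normalizing $D$. We call it a \emph{cyclic step} if $\Gamma$ is generated by one unitary $u$, and a \emph{finite step} if $\Gamma\cap D$ has finite index in $\Gamma$. In the second case we fix coset representatives $v_1=1,v_2,\dots,v_q$, so that $\sum_iDv_i$ is dense in $E$. Both notions pass to quotients of $E$. Automorphisms act on matrices entrywise.

\begin{lem}
Let $h\in\M_k(D)$ be positive.
\begin{enumerate}
\item For a cyclic step, if $h\oplus uhu^*$ is $m$-small in $D$, then $h$ is $m$-small in $E$.
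\item For a finite step, if $\bigoplus_iv_ihv_i^*$ is $m$-small in $D$, then $h$ is $m$-small in $E$.
\end{enumerate}
\end{lem}
\begin{proof}
Fix $\epsilon>0$ and put $w=h_\epsilon$. Let $Y$ be the closure of the set of matrices in $\M_{m,k}(E)$ that are left invertible on $w$. We must show that $Y=\M_{m,k}(E)$. Observe that $Y$ is invariant under left multiplication by $\GL_m(E)$, and that whether $y$ belongs to $Y$ depends only on $yw$.

(1) Put $\alpha=\Ad u$, $w_i=\alpha^i(w)$ and $w_i'=\alpha^i(h_{\epsilon/2})$, so that $w_i'w_i=w_i$. Laurent polynomials in $u$ are dense, and we may multiply on the left by powers of $u$. So it is enough to show that $Y$ contains each
\[
y=\sum_{i=0}^ny_iu^i,\qquad y_i\in\M_{m,k}(D).
\]
We use induction on $n$. The case $n=0$ holds because $h$ is $m$-small in $D$, by Lemma 2.1.

Let $n\ge1$. The element $\alpha^{n-1}(h)\oplus\alpha^n(h)$ is $m$-small in $D$. Since $Y$ is closed, we may assume that the block row $(y_{n-1},y_n)$ is left invertible on $w'_{n-1}\oplus w'_n$. The first block row of a left inverse is a matrix $l\in\M_{k,m}(D)$ with
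\[
ly_{n-1}w'_{n-1}=w'_{n-1},\qquad ly_nw'_n=0.
\]
Put $c=y_nw'_nul\in\M_m(E)$. The second equation gives $c^2=0$, so $1-c$ is invertible. Moreover,
\[
cyw=\sum_{i=0}^ny_nw'_n\,\alpha(ly_iw_i)\,u^{i+1}.
\]
The term with $i=n$ is zero. The term with $i=n-1$ is $y_nw_nu^n$, which is the top term of $yw$. Hence $(1-c)yw=y'w$, where
\[
y'=\sum_{i=0}^{n-1}y_iu^i-\sum_{i=0}^{n-2}y_nw'_n\,\alpha(ly_i)\,u^{i+1}.
\]
By the induction hypothesis $y'\in Y$. Therefore $(1-c)y\in Y$, and so $y\in Y$.

(2) Let $y=\sum_iy_iv_i$ with $y_i\in\M_{m,k}(D)$. After an arbitrarily small change of the coefficients, there is $l\in\M_{k,m}(D)$ with $ly_1w=w$ and $ly_iv_iwv_i^*=0$ for $i>1$. Then $lyw=w$.
\end{proof}

The next lemma supplies the direct sums that Lemma 2.4 asks for.

\begin{lem}
Let $\pi$ be an irreducible representation of a unital $C^*$-algebra $D$, with kernel $P$, and let $\beta_1,\dots,\beta_q$ be automorphisms of $D$. Suppose that either
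\begin{enumerate}
\item $\dim\pi\ge q$, or
\item $\pi$ is finite dimensional and the ideals $\beta_i(P)$ are pairwise distinct.
\end{enumerate}
Then there is a positive $h\in D\setminus P$ with $\bigoplus_i\beta_i(h)\precsim1$.
\end{lem}
\begin{proof}
Put $\pi_i=\pi\circ\beta_i^{-1}$. We first find a self-adjoint $b\in D$ and distinct numbers $\lambda_i$, with $\lambda_i$ in the spectrum of $\pi_i(b)$. In case (2), the Chinese remainder theorem lets us take $\pi_i(b)=i\cdot1$.

In case (1), let $O_i$ be the set of self-adjoint $b$ for which $\pi_i(b)$ has at least $q$ spectral points. Equivalently, $1,\pi_i(b),\dots,\pi_i(b)^{q-1}$ are linearly independent. This set is open, and it is nonempty by Kadison's transitivity theorem. On a real line through one of its points, linear independence can fail only at the zeros of a nonzero polynomial. So $O_i$ is dense. Take $b\in\bigcap_iO_i$ and choose the $\lambda_i$ successively.

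Applying functions with disjoint supports to $b$, we obtain pairwise orthogonal positive elements $h_i\notin\beta_i(P)$. Thus $\bigoplus_ih_i\precsim1$. If $a,a'$ are positive and not in $P$, then $z=axa'\notin P$ for some $x$, because $P$ is prime. The element $zz^*$ is not in $P$ and is Cuntz below both $a$ and $a'$. Repeating this gives a positive $h\notin P$ with $h\precsim\beta_i^{-1}(h_i)$ for all $i$.
\end{proof}

For subhomogeneous algebras we count dimensions instead. Let $D$ be separable and subhomogeneous. Write $\Prim_k(D)$ for the locally compact metrizable space of its $k$-dimensional irreducible representations, and $d_k(D)$ for the covering dimension of this space (zero if it is empty). Brown's formula ([\textbf{5}] Theorem 3.9) states that
\begin{equation}\tag{$*$}
\sr(D)=\sup_k\left\lceil\frac{2k-1+d_k(D)}{2k}\right\rceil.
\end{equation}

\begin{lem}
Let $D\subseteq E$ be a cyclic or finite step, with $D$ subhomogeneous.
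\begin{enumerate}
\item If the orbits of $\Gamma$ on $\Prim(D)$ have bounded size, then $E$ is subhomogeneous. This is always the case for a finite step.
\item If $E$ is separable and subhomogeneous, then $d_k(E)\le\max_{n\le k}d_n(D)+1$. For a finite step, the term $+1$ can be omitted.
\end{enumerate}
\end{lem}
\begin{proof}
We begin with a special case. Suppose that $D$ is a direct sum of $p$ copies of $\M_n$, permuted transitively by $\Gamma$. For a finite step, $\dim E\le qpn^2$. For a cyclic step, $E$ is a quotient of $D\rtimes\Z\cong C(\T,\M_{pn})$.

(1) The hypothesis implies that $\Gamma$ acts on $\Prim(D)$ through a finite group. Let $\pi$ be an irreducible representation of $E$, and let $n$ be the largest dimension of an irreducible representation of $\pi(D)$. The $n$-dimensional ones form a nonempty, open, invariant Hausdorff subset $U$ of $\Prim(\pi(D))$.

If $U$ contained two orbits, it would contain two disjoint nonempty invariant open sets. The corresponding ideals would give orthogonal nonzero invariant subspaces for $\pi$, which is impossible. So $U$ is one finite orbit, and its ideal is finite dimensional. The unit of this ideal commutes with $\pi(E)$, so it equals $1$. Thus $\pi(D)\subseteq\pi(E)$ is an instance of the special case, and $\dim\pi$ is bounded independently of $\pi$.

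(2) By [\textbf{6}], near each point of $\Prim_k(E)$ we can choose representations $\pi_x\colon E\to\M_k$ that depend continuously on $x$. The function $x\mapsto\dim\pi_x(D)$ is lower semicontinuous, so its level sets are locally closed and $\sigma$-compact. By the countable closed sum theorem ([\textbf{9}] Theorem III 2), it suffices to bound $\dim K$ when $K$ is a sufficiently small compact neighbourhood of a point in a level set.

On $K$ the algebras $\pi_x(D)$ vary continuously in a Grassmannian. The unital $*$-subalgebras of $\M_k$ of a given dimension form finitely many compact orbits under $U(k)$, and the orbit maps have local sections. After shrinking $K$ and conjugating by a continuous family of unitaries, we may therefore assume that $\pi_x(D)=F$ is independent of $x$. Choose an irreducible subspace for $F$, of dimension $n\le k$. Restriction to this subspace defines a continuous map $K\to\Prim_n(D)$.

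Suppose that $x$ is mapped to $\rho$. Since $\pi_x$ is irreducible, $\Gamma$ permutes the simple summands of $\pi_x(D)$ transitively. Hence the kernel of $\pi_x|_D$ is the intersection $J$ of the $\Gamma$-translates of $\ker\rho$. So the fibre over $\rho$ lies in the spectrum of the quotient of $E$ by the ideal generated by $J$. By the special case, this spectrum is finite for a finite step, and is a closed subset of a circle for a cyclic step. Hurewicz's theorem on dimension lowering maps ([\textbf{9}] Theorem VI 7) now gives $\dim K\le d_n(D)$ or $\dim K\le d_n(D)+1$, respectively.
\end{proof}

We now fix the following setting. The group $G$ has a subnormal series
\[
1=G_0\lhd G_1\lhd\dots\lhd G_r=G,
\]
in which $d$ factors are infinite cyclic and the others are finite. The unital $C^*$-algebra $B$ is generated by a unital subalgebra $A$, with $\sr(A)\le s$, and by a unitary representation $u$ of $G$ that normalizes $A$. Put $\alpha_g=\Ad u_g$ and $B_j=C^*(A,u(G_j))$. Each inclusion $B_{j-1}\subseteq B_j$ is a cyclic or finite step. Every nonzero quotient of $B$ is again of this form, with the same $s$.

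\begin{lem}
In this setting the following statements hold, where $A$ is assumed separable in \textup{(1)} and \textup{(3)}.
\begin{enumerate}
\item If $B$ is subhomogeneous, then
\[
\sr(B)\le s+\lceil d/2\rceil\quad\text{and}\quad\sr(C[0,1]\otimes B)\le s+\lfloor d/2\rfloor+1.
\]
\item If $G_j$ is normal in $G$, $B_j$ is not subhomogeneous and $\sr(B_j)\le m$, then $B$ contains a nonzero $m$-small element.
\item Let $j\ge1$, and let $G_{j-1}$ and $G_j$ be normal in $G$. If $B_{j-1}$ is subhomogeneous and $B_j$ is not, then $B$ contains a nonzero $(s+\lfloor d/2\rfloor)$-small element.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Formula $(*)$ for $A$ gives $d_k(A)\le2k(s-1)+1$. This bound is nondecreasing in $k$, so Lemma 2.6(2) gives $d_k(B)\le2k(s-1)+1+d$. Tensoring with $C[0,1]$ adds at most one to each $d_k$. Both inequalities now follow from $(*)$.

For (2) and (3), note that $B_j$ is invariant under every $\alpha_g$. Apply Lemma 2.4 to the steps from $B_r$ down to $B_j$. This produces a finite list $g_1,\dots,g_q$ of elements of $G$ such that, for every positive $h\in B_j$ and every $m$,
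\begin{equation}\tag{$**$}
\bigoplus_{i=1}^q\alpha_{g_i}(h)\text{ is $m$-small in $B_j$}\quad\Longrightarrow\quad h\text{ is $m$-small in $B$}.
\end{equation}

(2) The algebra $B_j$ has an irreducible representation of dimension at least $q$. By Lemma 2.5(1), there is a nonzero positive $h\in B_j$ with $\bigoplus_i\alpha_{g_i}(h)\precsim1$. Now use Lemma 2.1 and $(**)$.

(3) Put $D=B_{j-1}$ and $m=s+\lfloor d/2\rfloor$. By Lemma 2.6(1), the group $G_j/G_{j-1}$ is infinite cyclic, say generated by the class of $t$, and some $P\in\Prim(D)$ has a $t$-orbit with at least $4q$ points. The series of $G_{j-1}$ has at most $d-1$ infinite factors, so (1) gives
\[
\sr(D)\le s+\lceil(d-1)/2\rceil=m.
\]

The group $G$ acts on $\Prim(D)$, and $G_{j-1}$ acts trivially. Also $g^{-1}tg\in t^{\pm1}G_{j-1}$ for all $g\in G$. So the $t$-orbit of each $g_iP$ has at least $4q$ points. We can therefore choose integers $k_1,\dots,k_q$ successively so that the $2q$ points
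\[
t^{k_i}g_iP,\quad t^{k_i+1}g_iP\qquad(1\le i\le q)
\]
are distinct. Indeed, each of the at most $2(q-1)$ points already chosen excludes at most two positions for $t^{k_i}g_iP$ in its orbit.

By Lemma 2.5(2), there is a nonzero positive $h\in D$ such that $W=\bigoplus_i\alpha_{t^{k_i}g_i}(h)$ satisfies $W\oplus\alpha_t(W)\precsim1$ in $D$. By Lemmas 2.1 and 2.4(1), $W$ is $m$-small in $B_j$. Since $u_t\in B_j$, the matrix $W$ is unitarily equivalent in $\M_q(B_j)$ to $\bigoplus_i\alpha_{g_i}(h)$. So $h$ is $m$-small in $B$, by Lemma 2.1 and $(**)$.
\end{proof}

\begin{proof}[Proof of Theorem 1.1]
Assume that $s=\sr(A)$ is finite. Since $A\rtimes G$ is an ideal in the crossed product of the unitization, we may assume that $A$ is unital. We are then in the setting of Lemma 2.7, with $B=A\rtimes G$.

(3) In a nonzero quotient of $B$, the image of $A$ is nonzero and has no finite dimensional representation. By Lemma 2.7(2) with $j=0$, the quotient contains a nonzero $s$-small element. Lemma 2.3 gives $\sr(B)\le s+1$.

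For the other parts we may assume that $A$ is separable. Indeed, every countable subset of $A$ lies in a separable, invariant, unital subalgebra of stable rank at most $s$: alternately adjoin $G$-translates, and left invertible approximants to a countable dense set of $s$-tuples. The crossed product is the inductive limit of the crossed products of these subalgebras. Put $m=s+\lfloor d/2\rfloor$.

(2) Use a series in which every $G_j$ is normal in $G$. Let $D$ be a nonzero quotient of $B$, and let $D_j$ be the image of $B_j$. If $D$ is subhomogeneous, then $\sr(C[0,1]\otimes D)\le m+1$ by Lemma 2.7(1). Otherwise, let $j$ be the first index for which $D_j$ is not subhomogeneous. Then $D$ contains a nonzero $m$-small element, by Lemma 2.7(2) if $j=0$ and by Lemma 2.7(3) if $j\ge1$. Lemma 2.3 gives $\sr(B)\le m+1$.

(1) The group $G$ has a series $1=N_0\le N_1\le\dots\le N_p=G$ of normal subgroups whose factors are finite or free abelian of finite rank (see [\textbf{17}] Chapter 1). Refine each free abelian factor into infinite cyclic ones, to get the series $(G_j)$. Let $D$ be a nonzero quotient of $B$. By Lemmas 2.3 and 2.7(1), it suffices to find a nonzero $(m+1)$-small element in $D$ when $D$ is not subhomogeneous.

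Let $E_i\subseteq D$ be the image of $C^*(A,u(N_i))$, and let $i$ be the first index for which $E_i$ is not subhomogeneous. We claim that $\sr(E_i)\le m+1$. This is clear if $i=0$. If $i\ge1$, every $G_j$ between $N_{i-1}$ and $N_i$ is normal in $N_i$. In any quotient of $E_i$, the image of $E_{i-1}$ is subhomogeneous, so the first stage that is not subhomogeneous, if there is one, comes after $N_{i-1}$. Hence the proof of (2) applies to $E_i$ and the group $N_i$, which proves the claim. Since $N_i$ is normal in $G$, Lemma 2.7(2) now gives a nonzero $(m+1)$-small element in $D$.
\end{proof}

The bound in (2) is attained for every odd $d$ and every finite value $s$ of $\sr(A)$. Take the trivial action of $\Z^d$ on $C([0,1]^{2s-1})$, and use the formula $\sr(C(X))=\lfloor\dim X/2\rfloor+1$ ([\textbf{15}] Proposition 1.7). For even $d>0$, this example falls short of the bound by one. We do not know whether the bound can be lowered in that case, or whether the extra unit in (1) is needed.

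The bound in (3) is also attained. Take the trivial action of $\Z$ on an irrational rotation algebra $A_\theta$. If $C(\T)\otimes A_\theta$ had stable rank one, so would its quotient $C[0,1]\otimes A_\theta$. The invertible group of $A_\theta$ would then be connected, which is false.

\begin{cor}
The inequality $\sr(A\rtimes G)\le\sr(A)+1$ holds for every action in each of the following cases.
\begin{enumerate}
\item $G$ is a locally finite discrete group.
\item $A$ is unital without finite dimensional representations, and $G$ is a discrete group whose finitely generated subgroups are virtually polycyclic.
\item $G$ is a compact abelian group.
\end{enumerate}
\end{cor}
\begin{proof}
The first two cases follow from Theorem 1.1 by taking inductive limits over the finitely generated subgroups.

In the third case we may assume that $A$ is unital and that $s=\sr(A)$ is finite. Let $B$ be the unitization of $A\rtimes G$. Let $p\in C^*(G)\subseteq B$ be the minimal projection associated with a character of $G$. Then $Ap$ is dense in $Bp$. So, given $y\in B^s$, we can choose $a\in\Lg_s(A)$ with $ap$ arbitrarily close to $yp$. Choose a row $l$ over $A$ with $la=1$, and put $y'=y+ap-yp$. Then $(pl)y'p=p$, so $p$ is $s$-small in $B$. A nonzero quotient of $B$ either contains a nonzero image of such a projection or equals $\C$. Lemma 2.3 finishes the proof.
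\end{proof}

\begin{thm}
If a finite group $G$ acts on an AF algebra $A$, then $\sr(A\rtimes G)\le2$. Equality holds for some action of $\Z/2\Z$ on a separable unital AF algebra.
\end{thm}
\begin{proof}
The inequality is Theorem 1.1(2) with $d=0$.

For the example, fix an irrational $\theta$. Let $\beta$ be the automorphism of $A_\theta$ that inverts both canonical generators. The algebra
\[
Q=\left\{\begin{pmatrix}a&b\\ \beta(b)&\beta(a)\end{pmatrix}:a,b\in A_\theta\right\}\cong A_\theta\rtimes_\beta\Z/2\Z
\]
is AF, by a theorem of Bratteli and Kishimoto [\textbf{3}]. The symmetry $U=\operatorname{diag}(1,-1)$ normalizes $Q$, and $Q+QU=\M_2(A_\theta)$.

Let $\mathcal T$ be the $C^*$-algebra on $\ell^2(\mathbb N)$ generated by the unilateral shift $S$ and the diagonal unitary with entries $e^{2\pi in\theta}$. It contains the compact operators $\mathcal K$, and $\mathcal T/\mathcal K\cong A_\theta$. Let $A$ be the inverse image of $Q$ in $\M_2(\mathcal T)$. This is an extension of $Q$ by $\M_2(\mathcal K)$, so it is AF by [\textbf{4}].

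Conjugation by $U$ defines an action of $\Z/2\Z$ on $A$. Since $A+AU=\M_2(\mathcal T)$, the algebra $\M_2(\mathcal T)$ is a quotient of $A\rtimes\Z/2\Z$. It contains the nonunitary isometry $\operatorname{diag}(S,1)$, so it does not have stable rank one ([\textbf{15}] Proposition 3.1). Hence $\sr(A\rtimes\Z/2\Z)=2$.
\end{proof}

\section*{References}

\newcounter{refnum}
\begin{list}{\textbf{\arabic{refnum}}}{\usecounter{refnum}}
\item \textsc{B. Blackadar}, `Symmetries of the CAR algebra', \emph{Ann. of Math. (2)}, 131, (1990), 589--623.

\item \textsc{B. Blackadar}, `The stable rank of full corners in $C^*$-algebras', \emph{Proc. Amer. Math. Soc.}, 132, (2004), 2945--2950.

\item \textsc{O. Bratteli and A. Kishimoto}, `Non-commutative spheres III. Irrational rotations', \emph{Comm. Math. Phys.}, 147, (1992), 605--624.

\item \textsc{L. G. Brown}, `Extensions of AF algebras: the projection lifting problem', \emph{Proc. Sympos. Pure Math.}, 38, Part 1, (1982), 175--176.

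\item \textsc{L. G. Brown}, `On higher real and stable ranks for CCR $C^*$-algebras', arXiv:0708.3072.

\item \textsc{J. M. G. Fell}, `The structure of algebras of operator fields', \emph{Acta Math.}, 106, (1961), 233--280.

\item \textsc{E. Gardella}, `Classifiability of crossed products', arXiv:2610.06586.

\item \textsc{R. H. Herman and L. N. Vaserstein}, `The stable range of $C^*$-algebras', \emph{Invent. Math.}, 77, (1984), 553--555.

\item \textsc{W. Hurewicz and H. Wallman}, \emph{Dimension theory}, Princeton University Press, 1941.

\item \textsc{J. A. Jeong, H. Osaka, N. C. Phillips and T. Teruya}, `Cancellation for inclusions of $C^*$-algebras of finite depth', \emph{Indiana Univ. Math. J.}, 58, (2009), 1537--1564.

\item \textsc{C. G. Li and Z. Niu}, `Stable rank of $C(X)\rtimes\Gamma$', arXiv:2008.03361.

\item \textsc{P. W. Ng and T. Sudo}, `On the stable rank of algebras of operator fields over an $n$-cube', arXiv preprint, (2002).

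\item \textsc{V. Nistor}, `Stable range for tensor products of extensions of $\mathcal K$ by $C(X)$', \emph{J. Operator Theory}, 16, (1986), 387--396.

\item \textsc{H. Osaka and T. Teruya}, `Topological stable rank of inclusions of unital $C^*$-algebras', \emph{Internat. J. Math.}, 17, (2006), 19--34.

\item \textsc{M. A. Rieffel}, `Dimension and stable rank in the $K$-theory of $C^*$-algebras', \emph{Proc. London Math. Soc. (3)}, 46, (1983), 301--333.

\item \textsc{M. R\o rdam}, `On the structure of simple $C^*$-algebras tensored with a UHF-algebra, II', \emph{J. Funct. Anal.}, 107, (1992), 255--269.

\item \textsc{D. Segal}, \emph{Polycyclic groups}, Cambridge Tracts in Mathematics, 82, (1983).
\end{list}

\end{document}
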